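\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}
\calclayout
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label=(\roman*),leftmargin=*}
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\N{\mathbb N}\def\Q{\mathbb Q}
\def\SL{\operatorname{SL}}\def\GL{\operatorname{GL}}\def\SO{\operatorname{SO}}
\def\Ad{\operatorname{Ad}}\def\diag{\operatorname{diag}}\def\dist{\operatorname{dist}}
\def\cZ{\mathcal Z}\def\cH{\mathcal H}\def\cK{\mathcal K}\def\cW{\mathcal W}
\def\cS{\mathcal S}\def\cP{\mathcal P}\def\cC{\mathcal C}\def\fc{\mathfrak c}

\begin{document}

\title[Measure classification for time changes]{Measure classification for smooth time changes of first row unipotent actions}
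\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the invariant measures of the directional flows of every smooth time change of the first row unipotent action on a compact quotient of $\SL_n(\R)$, $n\geq3$. Each ergodic measure is a smooth volume on a submanifold obtained by displacing a compact homogeneous orbit along the unipotent leaves. No smallness, growth or cohomological hypothesis is needed, and the result holds for subactions of any dimension. Whenever nontrivial time changes exist, an open dense set of them has a uniquely ergodic directional flow, even if the unipotent flow is not minimal. For $n=3$ we also classify orbit closures, and we show that Ratner's equidistribution theorem can fail for arbitrarily small time changes.
\end{abstract}

\maketitle

\section{Introduction}

Ratner proved three theorems about a unipotent flow on a finite volume homogeneous space: its ergodic measures are homogeneous, its orbit closures are homogeneous, and each orbit is equidistributed in its closure \cite{RaM,RaT}. It is natural to ask which of these survive a smooth parabolic perturbation. A time change of the flow has the same orbits, so all three transfer at once. The question has content only for perturbations which move the orbits.

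Ravotti \cite{Rav} introduced such perturbations on compact quotients of $\SL_3(\R)$. A basic case is a vector field $E_{12}+bE_{13}$, with $b$ a smooth function, which preserves a smooth volume. He proved mixing for that volume under a smallness condition on $b$. These flows are directional restrictions of time changes of the $\R^2$-action generated by $E_{12}$ and $E_{13}$. They need not be smoothly conjugate to unipotent flows, because cocycle rigidity can fail for this action, as Wang showed \cite{Wa}.

Ravotti and Wei \cite{RW} began the study of the other invariant measures, for time changes of the first row action of $\SL_n(\R)$. They allow continuous time changes and noncompact quotients. They prove that an ergodic measure is homogeneous if the cocycle satisfies a strict growth inequality in certain compact directions, in the spirit of Ratner's work on horocycle time changes \cite{Ra86}. Their hypothesis forces the flow itself to be algebraic almost everywhere. They also show that, on a compact quotient of $\SL_3(\R)$ with its smooth invariant measure, it holds only for linear time changes. The invariant measures of the nonalgebraic flows were therefore left unclassified.

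Any classification must use regularity transverse to the leaves. Rudolph \cite{Ru} showed that all free ergodic $\R^d$-actions, $d\geq2$, are related by time changes which are smooth along orbits. Even with bounded leafwise derivatives there is much freedom, since the first row action is loosely Kronecker \cite{KKVW}.

We answer the question for all smooth time changes on compact quotients. Measure classification survives in every dimension, although most perturbations destroy all the singular measures. For $n=3$ the orbit closure theorem survives as well, and the equidistribution theorem does not.

\subsection*{Setting}
Let $n\geq3$, $G=\SL_n(\R)$, and $X=G/\Gamma$ with $\Gamma$ a cocompact lattice. Write $m$ for Haar probability on $X$ and $m_Y$ for that of a compact homogeneous orbit $Y$. For $p\in\R^{n-1}$ put
\[
\iota(p)=\sum_jp_jE_{1,j+1},\qquad \phi_p=\exp\iota(p),\qquad u_t=\phi_{te_1},\qquad U=E_{12}.
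\]
The group $N=\{\phi_p\}$ acts freely on $X$, and its orbits are the \emph{leaves}. A \emph{smooth time change} is a smooth map $\rho:X\times\R^{n-1}\to\R^{n-1}$ such that
\[
\rho(x,p+p')=\rho(x,p)+\rho(\phi_px,p')
\]
and each $\rho(x,\cdot)$ is a diffeomorphism. With $\tau(x,\cdot)$ its inverse, the induced action is $\alpha_wx=\phi_{\tau(x,w)}x$. Its \emph{directional flows} are $T_t=\alpha_{tv}$, $v\neq0$. Set
\[
M(x)=D_p\rho(x,0),\qquad A=\int_XM\,dm.
\]
The matrix $A$ is invertible (Lemma~\ref{lem:norm}). The probability $\mu$ proportional to $|\det M|\,m$ is the only one invariant under the full action $\alpha$.

\begin{Definition}\label{def:leaf}
A probability $\nu$ on $X$ is \emph{leafwise homogeneous} if there are a compact orbit $Y$ of a closed connected subgroup $L<G$, a smooth map $\chi:Y\to\R^{n-1}$, and a smooth positive function $f$ on $Y$, such that $\Psi(y)=\phi_{\chi(y)}y$ is an embedding and $\nu=\Psi_*(f\,m_Y)$.
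\end{Definition}

\subsection*{Invariant measures}

\begin{Theorem}[Measure classification]\label{thm:main}
Let $\alpha$ be any smooth time change and $S_0\subset\R^{n-1}$ any nonzero subspace. Every probability $\nu$ which is invariant and ergodic for $(\alpha_w)_{w\in S_0}$ is leafwise homogeneous.

More precisely, let $S$ be the identity component of $\{w:(\alpha_w)_*\nu=\nu\}$. Then $L$ contains $\{\phi_p:p\in A^{-1}S\}$, and $\Psi$ conjugates a smooth time change of the action of this group on $Y$ to the restriction of $(\alpha_w)_{w\in S}$ to $\Psi(Y)$.
\end{Theorem}

The time change may be large, and it need not be conjugate to an algebraic action. Call $X$ \emph{flexible} if it carries a smooth real cocycle over $N$ which is not smoothly cohomologous to a homomorphism. For every $n\geq3$ there is a flexible $X$ containing a compact $\SL_2(\R)$-orbit invariant under $u_t$ (Proposition~\ref{prop:exist}). On such a quotient the unipotent flow is not minimal.

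\begin{Theorem}[Generic unique ergodicity]\label{thm:ue}
Suppose that $X$ is flexible. Among the smooth time changes with $A=I$, there is a $C^\infty$ open and dense set for which $T_t=\alpha_{te_1}$ is uniquely ergodic and minimal.
\end{Theorem}

\subsection*{The case of \texorpdfstring{$\SL_3(\R)$}{SL3R}}

\begin{Theorem}[Orbit closures]\label{thm:orbit}
Let $n=3$ and let $T$ be a directional flow of any smooth time change. The closure of each forward orbit is either $X$ or a smooth three-manifold $\Psi(Y)$ as in Definition~\ref{def:leaf}, where $Y$ is a compact orbit of a conjugate of $\SL_2(\R)$. On such a manifold, $T$ is smoothly conjugate to a time change of a horocycle flow. The ergodic measures of $T$ are $\mu$ and the unique invariant probabilities on these manifolds.
\end{Theorem}

\begin{Theorem}[Failure of equidistribution]\label{thm:fail}
Let $n=3$. Suppose that $X$ is flexible and contains a compact orbit of the upper left $\SL_2(\R)$. There are arbitrarily $C^\infty$-small time changes for which the Birkhoff averages of some continuous function along $T_t=\alpha_{te_1}$ diverge on a residual set.
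\end{Theorem}

These examples have the form $E_{12}+bE_{13}$ of \cite{Rav}. Points which are generic for no measure also occur for horocycle flows on strata of translation surfaces \cite{CSW}. Here they coexist with a complete classification of measures and orbit closures. We do not treat noncompact quotients, or orbit closures for $n\geq4$.

\subsection*{Overview of the argument}
Up to a linear term and a continuous coboundary, a smooth cocycle over $N$ is a self-similar cocycle $\beta$ of exponent $1/2$. This is an analogue of the horocycle cocycles of Bufetov and Forni \cite{BF}. An orbit of $T$ of length $t$ thus wanders in its leaf up to distance about $\sqrt t$ from a unipotent orbit.

As in Ratner's method, we follow two nearby generic points until they separate. Their separation along the leaves is governed by transverse derivatives of $\beta$ at a renormalized base point. It is not polynomial in time, and it can degenerate near compact homogeneous orbits. We overcome this in two steps. First, a variant of the linearization of Dani and Margulis \cite{DM} shows that the renormalized measures avoid such orbits, uniformly over all scales. Second, an entropy count produces pairs of points at a positive proportion of scales. We can then choose a pair whose renormalized base point is generic. Its separation gives additional invariance, unless $\beta$ takes values in the directions which already preserve the measure. In that case Ratner's theorem applies after a smooth displacement.

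\subsection*{Organization of the paper}
Section~\ref{sec:coc} constructs $\beta$. Section~\ref{sec:al} normalizes the time change and describes the relevant homogeneous orbits, and Section~\ref{sec:av} proves the avoidance estimate. Theorems~\ref{thm:main}, \ref{thm:ue}, \ref{thm:orbit} and~\ref{thm:fail} are proved in Sections~\ref{sec:drift}, \ref{sec:ue}, \ref{sec:orb} and~\ref{sec:fail}, respectively. Appendix~\ref{sec:app} provides flexible quotients.

\section{Self-similar cocycles}\label{sec:coc}

In this section we find a normal form for smooth cocycles over $N$. Let
\[
a_s=e^{-s/n}\diag(e^s,1,\ldots,1),\qquad\text{so that}\qquad a_s\phi_pa_{-s}=\phi_{e^sp}.
\]
Let $H$ be the centralizer of $a_1$, let $\bar N$ be the transpose of $N$, and put $P=H\bar N$. For $g\in P$, define $\Phi_g(p)$ and $g[p]\in P$ by
\begin{equation}\label{eq:hol}
\phi_{\Phi_g(p)}\,g=g[p]\,\phi_p .
\end{equation}
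Explicitly, the row $(1,\Phi_g(p))$ is proportional to $(1,p)g^{-1}$, so \eqref{eq:hol} makes sense for bounded $p$ and $g$ near $H$. We have $\Phi_{gg'}=\Phi_g\Phi_{g'}$ and $\Phi_g(p+p')=\Phi_g(p)+\Phi_{g[p]}(p')$. For $g\in\bar N$, the vector $\Phi_g(p)$ is a multiple of $p$. For $h\in H$, the map $\Phi_h$ is linear and $h[p]=h$; write $\Phi_{\exp Z}=\exp\Lambda_Z$ for $Z\in\mathfrak h$. For $Z=Z_0+Z_-\in\mathfrak h\oplus\bar{\mathfrak n}$,
\begin{equation}\label{eq:dhol}
\tfrac{d}{dt}\big|_{0}\exp(tZ)[p]=Z+[\iota(p),Z_-],\qquad
\tfrac{d}{dt}\big|_{0}D\Phi_{\exp tZ}(p)=\Lambda_{Z_0+[\iota(p),Z_-]}.
\end{equation}

Let $\cZ$ be the Fr\'echet space of smooth real cocycles $c(x,p)$ over $N$ with zero Haar mean. The generators $f_j=\partial_{p_j}c(\cdot,0)$ satisfy $\iota(e_i)f_j=\iota(e_j)f_i$, and they determine $c$. We write $\|\cdot\|$ for the $L^2$ norm, $\|\cdot\|_k$ for Sobolev norms, and $\|c\|_k=\max_j\|f_j\|_k$. Put
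\begin{gather*}
\delta b(x,p)=b(\phi_px)-b(x),\qquad h^*c(x,p)=c(hx,\Phi_hp)\quad(h\in H),\\
R_sc(x,p)=e^{-s/2}c(a_sx,e^sp).
\end{gather*}

\subsection{The square root law}
We use two results from representation theory. By the classification of the unitary dual \cite{Vo}, each nontrivial irreducible unitary representation of $\SL_3(\R)$ is unitarily induced from an irreducible unitary representation of $H\cong\GL_2(\R)$, extended trivially to $P$. By Wang's theorem \cite[Theorem~2.1]{Wa}, if $f\in C^\infty(X)$ and $Ub=f$ has a solution $b\in L^2(X)$, then $b$ is smooth.

\begin{Lemma}\label{lem:sqrt}
\begin{enumerate}
\item If $f\in C^\infty(X)$ has zero mean, $\varphi$ is bounded, and $r\geq1$, then
\[
\Big\|\int_{|p|\leq1}\varphi(p)\,f\circ\phi_{rp}\,dp\Big\|\leq Cr^{-1/2}\|\varphi\|_\infty\|f\|_2.
\]
\item The limit $\|c\|_*=\lim_{t\to\infty}t^{-1/2}\|c(\cdot,te_1)\|$ defines a continuous seminorm on $\cZ$ whose kernel is $\delta C^\infty(X)$.
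\end{enumerate}
\end{Lemma}
\begin{proof}
Restrict $L^2_0(X)$ to the upper left $\SL_3(\R)$, which has no invariant vectors by Moore's theorem, and decompose it into irreducibles. We work in one component, with $p\in\R^2$ and with absolute constants. Its smooth vectors are smooth functions $\mathsf f$ on $\SL_3(\R)$, with values in the space of a representation $\sigma$ of $H$, such that
\[
\mathsf f(gh\bar n)=|h_{11}|^{3/2}\sigma(h)^{-1}\mathsf f(g).
\]
The vector $f\circ g$ corresponds to $\mathsf f(g\,\cdot)$, and the norm is the $L^2(\R^2)$ norm of $f(p):=\mathsf f(\phi_p)$. Thus $N$ acts by translations of $\R^2$. Sobolev embedding on $\SO(3)$ and the Iwasawa decomposition give
\begin{equation}\label{eq:decay}
|f(p)|\leq C\|f\|_2(1+|p|)^{-3/2}.
\end{equation}
The average of $(1+|p|)^{-3/2}$ over a ball of radius $r$ centered at $p$ is $O((r+|p|)^{-3/2})$, whose $L^2$ norm is $O(r^{-1/2})$. This proves (i); any remaining parameters are handled by Minkowski's inequality.

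For (ii), the form $f_1dp_1+f_2dp_2$ is closed. By \eqref{eq:decay} it has a primitive $b$ which tends to $0$ at infinity, and $c(\cdot,p)$ corresponds to $b(\cdot+p)-b$. Let $w=E_{12}-E_{21}+E_{33}$. For $r\geq1$ we have $u_r\in\exp(E_{21}/r)\,w\,\diag(r^{-1},r,1)\bar N$. Hence
\[
f_1(r,0)=r^{-3/2}\sigma(\diag(r,r^{-1},1))\,\mathsf f_1(w)+O(r^{-5/2}\|c\|_3).
\]
Since $w^{-1}E_{12}w=-E_{21}$ and $w^{-1}E_{13}w=E_{23}$, evaluating $E_{13}f_1=E_{12}f_2$ at $w$ gives $d\sigma(E_{23})\mathsf f_1(w)=0$. By Mautner's phenomenon, either $\mathsf f_1(w)=0$ or $\sigma$ is a character. Apply this to $h^*c$ for $h\in\SO(2)\subset H$, and integrate along rays. We obtain
\[
\|b-b_\infty\|\leq C\|c\|_3,
\]
where $b_\infty$ is positively homogeneous of degree $-\frac12+i\theta$ for some real $\theta$, and $b_\infty=0$ unless $\sigma$ is a character. By scaling,
\[
\|c(\cdot,te_1)\|=t^{1/2}\|b_\infty(\cdot+e_1)-b_\infty\|+O(\|c\|_3).
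\]
Integrating over the components shows that $\|c\|_*$ exists and is $O(\|c\|_3)$.

If $\|c\|_*=0$, then in almost every component $b_\infty$ is periodic, hence zero. The primitives then assemble to a solution $b\in L^2(X)$ of $Ub=f_1$, which is smooth by Wang's theorem. Each $f_j-\iota(e_j)b$ is $U$-invariant with zero mean, so $c=\delta b$. The converse is clear.
\end{proof}

Thus $\cH=\cZ/\delta C^\infty(X)$ is a Fr\'echet space, and it is nonzero exactly when $X$ is flexible. The maps $R_s$ preserve its continuous norm $\|\cdot\|_*$. By the open mapping theorem, the mean zero primitive of a coboundary depends continuously on it.

\subsection{The normal form}

\begin{Lemma}\label{lem:smooth}
There is an equicontinuous family of linear maps $\widetilde R_s:\cZ\to\cZ$, $s\geq0$, with $[\widetilde R_sc]=R_s[c]$. Consequently, the closure $\cK$ of $\{R_s[c]:s\in\R\}$ in $\cH$ is compact, and $(R_s)$ is a minimal isometric flow on it. The same holds for a finite tuple of classes.
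\end{Lemma}
\begin{proof}
Fix a smooth $\varphi$ of integral one supported in the unit ball, and set $\widetilde R_sc(x,p)=\int\varphi(p')R_sc(\phi_{p'}x,p)\,dp'$. This is cohomologous to $R_sc$. Its generators are $I_s(\varphi,f_j)$, where
\[
I_s(\varphi,f)(x)=e^{s/2}\int\varphi(p)f(a_s\phi_px)\,dp.
\]
These are bounded in $L^2$ by Lemma~\ref{lem:sqrt}(i). To differentiate along $Z\in\mathfrak g$, split $\Ad_{\phi_p}Z$, which is polynomial in $p$, according to $\mathfrak n\oplus\mathfrak p$. The first part acts as a derivative in $p$ and is moved onto $\varphi$ by integration by parts. The second stays bounded under $\Ad_{a_s}$. Thus $ZI_s(\varphi,f)$ is a combination, with bounded coefficients, of finitely many $I_s(\varphi',f')$, where $f'$ is $f$ or a derivative of $f$. Iteration bounds all Sobolev norms.

Bounded sets in $\cZ$ are precompact, so the forward orbit of $[c]$ has compact closure. There $\|\cdot\|_*$ induces the topology. A precompact forward orbit of an isometric flow is recurrent, and its closure is a minimal set of the flow.
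\end{proof}

\begin{Proposition}\label{prop:beta}
To each $c\in\cZ$ one can associate a continuous cocycle $\beta_c=c+\delta B$ with the following properties.
\begin{enumerate}
\item $B$ is continuous, and $g\mapsto B(gx)$ is smooth on $P$, with derivatives continuous in $(g,x)$.
\item $\beta_c$ depends only on $[c]$, linearly, and $\beta_{R_sc}=R_s\beta_c$, $\beta_{h^*c}=h^*\beta_c$. If $\beta_c(\cdot,e_1)=0$, then $[c]=0$.
\item $\beta_c(gx,\Phi_gp)$ is smooth in $g\in P$. This function and its $g$-derivatives are jointly continuous in $([c],g,x,p)$. Its derivative $\beta_c^Z(x,p)$ at $g=e$ along $Z=Z_0+Z_-$ satisfies
\begin{equation}\label{eq:dcoc}
\beta_c^Z(x,p+p')=\beta_c^Z(x,p)+\beta_c^{Z+[\iota(p),Z_-]}(\phi_px,p').
\end{equation}
\item The cocycles $c$, $\beta_c$ and $\beta_c^Z$, for $Z\in\mathfrak h$, are $O(|p|^{1/2})$ uniformly in $x$.
\end{enumerate}
\end{Proposition}
\begin{proof}
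Choose $s_j\to\infty$ with $R_{s_j}[c]\to[c]$. Put $c_0=c$, and for $k\geq1$ let $c_k$ be a limit point of $\widetilde R_{s_j-k}c$. Then $[c_k]=R_{-k}[c]$, so $R_1c_{k+1}-c_k=\delta b_k$ with $b_k$ smooth of zero mean. Each Sobolev norm of $c_k$ and $b_k$ is bounded, uniformly in $k$, by a constant times a Sobolev norm of $c$. Set
\[
B=\sum_{k\geq0}e^{-k/2}\,b_k\circ a_k,\qquad \beta_c=c+\delta B=\lim_{k\to\infty}R_kc_k.
\]
Conjugation by $a_k$ does not expand $P$, so the series converges with all its $P$-derivatives. This gives (i).

Two bounded sequences representing $R_{-k}[c]$ differ by $\delta b_k'$ with $b_k'$ bounded, and $R_k\delta b_k'\to0$. The limit therefore depends only on $[c]$, and it is linear and equivariant. If $\beta_c(\cdot,e_1)=0$, then $c(\cdot,te_1)$ is bounded, so $\|c\|_*=0$. This proves (ii).

For (iii), use the above bounds and the identity
\[
\beta_c(gx,\Phi_gp)=c(gx,\Phi_gp)+B(g[p]\phi_px)-B(gx).
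\]
Formula \eqref{eq:dcoc} is the derivative of the cocycle identity, by \eqref{eq:dhol}. Finally,
\begin{equation}\label{eq:self}
\beta_c(x,e^sp)=e^{s/2}\beta_{R_sc}(a_{-s}x,p),
\end{equation}
and the same holds for $\beta_c^Z$ if $Z\in\mathfrak h$. Compactness of $\cK$ gives (iv) for these cocycles. The cocycle $c$ is Lipschitz in $p$ and at bounded distance from $\beta_c$.
\end{proof}

\section{Normalization and aligned orbits}\label{sec:al}

We first bring the time change into a convenient form. We then single out the homogeneous orbits which are compatible with $a_s$.

In a flow box, invariance under $N$ means that the conditional measures on plaques are Lebesgue in $p$. Invariance under $\alpha$ means the same in $\rho(x,p)$. Multiplication by $|\det M|$ therefore identifies the two sets of invariant measures, up to normalization. This applies to a smooth time change of any locally free $\R^d$-action on a compact manifold. Horospherical subgroups act on $X$ minimally and uniquely ergodically \cite{EP}, so $\mu$ is the only $\alpha$-invariant probability.

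\begin{Lemma}\label{lem:norm}
The matrix $A$ is invertible. After a linear change of parameter and conjugation by a diffeomorphism $x\mapsto h\phi_{\chi(x)}x$, with $h\in H$ and $\chi$ smooth, we may assume that
\begin{equation}\label{eq:norm}
\rho(x,p)=p+c(x,p),\qquad c\in\cZ^{n-1},\qquad e_1\in S_0,\qquad \sup_X|M-I|\leq\tfrac1{10}.
\end{equation}
If the first three conditions already hold, this can be done without changing $[c]$.
\end{Lemma}
\begin{proof}
The maps $\rho(x,\cdot)$ are uniformly bi-Lipschitz, and $\rho(x,p)=Ap+O(|p|^{1/2})$. Hence $A$ is invertible. Replacing $\rho$ by $A^{-1}\rho$ and conjugating by $H$ gives the first three conditions. Then
\begin{equation}\label{eq:tau}
\tau(x,w)=w+O(|w|^{1/2}).
\end{equation}
Let $\varphi_r$ be a smooth bump of integral one at scale $r$. Put $\chi(x)=\int\varphi_r(w)(\tau(x,w)-w)\,dw$ and $\Psi(x)=\phi_{\chi(x)}x$. Then $\Psi(\alpha_wx)=\phi_{\tau'(x,w)}\Psi(x)$, where
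\[
\tau'(x,w)=\int\varphi_r(w')\big(\tau(x,w+w')-\tau(x,w')\big)\,dw'.
\]
Integration by parts and \eqref{eq:tau} give $D_w\tau'=I+O(r^{-1/2})$. For large $r$, therefore, $\Psi$ restricts to a diffeomorphism of every leaf. Its derivative induces $\Ad_{\phi_{\chi(x)}}$ on $\mathfrak g/\mathfrak n$, so $\Psi$ is a diffeomorphism of $X$. The conjugated action satisfies the last condition. Its cocycle is $\rho-\delta b$, where $b(\Psi x)=\rho(x,\chi(x))$.
\end{proof}

These operations preserve the conclusions of Theorems~\ref{thm:main} and~\ref{thm:orbit}. From now on we assume \eqref{eq:norm} and put $T_t=\alpha_{te_1}$. We apply Proposition~\ref{prop:beta} to the components of $c$ and write $\beta=\beta_c=c+\delta B$.

\subsection{Marked groups}
By Ratner's theorems \cite{RaM,RaT}, each closure $\overline{u_\R x}$ is a compact orbit $L_xx$ of a closed connected group, and the ergodic $u_t$-invariant measures are the Haar measures of these orbits. The group $L_x$ is semisimple. Indeed, $\Gamma$ is arithmetic, $L_x$ comes from a $\Q$-subgroup with unipotent radical \cite[Proposition~3.2]{Sh}, and an anisotropic group has no nontrivial unipotent $\Q$-subgroup.

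Let $\varepsilon_1,\ldots,\varepsilon_n$ be the standard basis of $\R^n$. A \emph{block} is a group $\SL(E)$ acting trivially on $F$, where $\R^n=E\oplus F$ and $\dim E\geq2$. A \emph{marked group} is a pair $W=(L,L_1)$, where $L<G$ is connected and semisimple and $L_1$ is a normal block. The other factors of $L$ act trivially on $E$. We call $W$ \emph{tangent} if $u_t\in L_1$, that is, if $\varepsilon_1\in E$ and $F\subset\{x_2=0\}$. We call it \emph{aligned} if in addition $F\subset\{x_1=0\}$. The group $G$ acts on marked groups by conjugation.

Let $\cW(x)$ be the set of marked groups for which $Lx$ is compact and $L_1$ is ergodic on it. For a $\Gamma$-conjugacy class $\fc\subset\cW(e\Gamma)$, put $\cW_\fc(g\Gamma)=g\fc$. Let $\cP_\fc$ be the $G$-conjugacy class containing $\fc$, with its topology as a homogeneous space. By \cite[Theorems~2.1 and~3.4]{DM}, there are countably many classes, each $\fc$ is closed and discrete in $\cP_\fc$, and $N_G(L)^0x$ is compact for $W\in\cW(x)$. Since $X$ is compact, we have the following \emph{separation property}: the points of $\cW_\fc(x)$ in a fixed compact subset of $\cP_\fc$ are separated, and hence bounded in number, uniformly in $x$. The \emph{singular set} of $\fc$ is
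\[
\cS_\fc=\{x:\cW_\fc(x)\text{ contains a tangent group}\}.
\]

An \emph{aligned orbit} is an orbit $Y=Ly$ with $W\in\cW(y)$ aligned; $X$ itself is one. Put $V=\{p:\phi_p\in L\}$, a subspace of dimension $\dim E-1$ containing $e_1$. Each tangent group is $N$-conjugate to exactly one aligned group. Hence $\cS_\fc$ is the union of the sets $NY$ over the aligned orbits of class $\fc$.

For an aligned group, write $a_s=a_s^L\omega_s$, with $a_s^L\in L_1$ and $\omega_s$ a positive scalar on each of $E$ and $F$. The element $\omega_s$ is central in $N_G(L)^0$, so it acts isometrically on $N_G(L)^0y$. It follows that
\[
\cK_Y=\overline{\{(a_{-s}Y,R_s[c]):s\in\R\}}
\]
is a compact minimal set of pairs, with the Hausdorff topology in the first coordinate. Its first coordinates are aligned $L$-orbits, whose union we denote by $\widehat Y$.

\begin{Lemma}\label{lem:al}
Let $Y$ be an aligned orbit.
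\begin{enumerate}
\item If $\phi_pY$ meets $Y$, then $p\in V$. Thus $r(\phi_py)=p+V$ is a well defined function on $NY$.
\item Let $\kappa$ be a continuous cocycle on $Y\times V$ with $\kappa=o(|p|)$. If $\kappa(\cdot,e_1)$ is constant, then $\kappa=0$.
\item If a probability on $X$ is invariant under $u_t$ and $a_1$, then $L_zz$ is an aligned orbit for almost every $z$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(i) If $x\in Y\cap\phi_pY$, then $W$ and $\phi_{e^{-s}p}W$ both lie in $\cW_\fc(a_{-s}x)$. By separation they coincide for large $s$. Then $\phi_{e^{-s}p}$ preserves $F$, so $p\in V$.

(ii) The cocycle identity shows that $\kappa(\cdot,p)$ is $u_1$-invariant. By the Howe--Moore theorem, $u_1$ is mixing on $Y$. So $\kappa$ is independent of the base point, hence linear, hence zero.

(iii) We use a recurrence argument as in Mozes \cite{Mo}. We have $L_{a_1z}=a_1L_za_{-1}$, and the recurrent points of $\Ad_{a_1}$ on a Grassmannian are fixed. So, for almost every $z$, the Lie algebra of $L_z$ is $\mathfrak l_+\oplus\mathfrak l_0\oplus\mathfrak l_-$, with $\mathfrak l_+\subset\mathfrak n$, $\mathfrak l_0\subset\mathfrak h$ and $\mathfrak l_-\subset\bar{\mathfrak n}$. By semisimplicity, the trace form pairs the rows $\mathfrak l_+$ perfectly with the columns $\mathfrak l_-$. They generate an ideal, which is the Lie algebra of the aligned block with $E=\R\varepsilon_1+\mathfrak l_-\varepsilon_1$ and $F=\{x_1=0\}\cap\ker\mathfrak l_+$. This block contains $u_t$, so it is ergodic on $L_zz$.
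\end{proof}

\subsection{Invariant manifolds}

\begin{Lemma}\label{lem:str}
Let $Y$ be an aligned orbit and $S$ a subspace with $\beta(Y\times V)\subset S\subset V$. Let $c^S$ be the orthogonal projection of $c$ to $S$, and $B^\perp$ that of $B$ to $S^\perp$. The maps
\[
\Psi_w(y)=\alpha_{B^\perp(y)+w}\,y,\qquad y\in Y,\quad w\in V^\perp,
\]
are smooth embeddings whose images partition $NY$. The cocycle $\rho_Y(y,p)=p+c^S(y,p)$ is a time change of the action of $V$ on $Y$, and restricts to one of the action of $S$. Moreover,
\begin{equation}\label{eq:inter}
\Psi_w(\phi_py)=\alpha_{\rho_Y(y,p)}\Psi_w(y),\qquad p\in V.
\end{equation}
\end{Lemma}
\begin{proof}
On $Y\times V$ we have $c-c^S=-\delta B^\perp$, which gives \eqref{eq:inter}. It also gives
\[
B^\perp(\phi_pgy)=B^\perp(gy)-(c-c^S)(gy,p),\qquad p\in V,\quad g\in P\cap L.
\]
The pairs $(p,g)$ are local coordinates on $L$. By Proposition~\ref{prop:beta}(i), $B^\perp|_Y$ is smooth. By \eqref{eq:norm}, $\rho_Y(y,\cdot)$ is a diffeomorphism of $V$ and of $S$. Lemma~\ref{lem:al}(i) and \eqref{eq:inter} now show that $(y,w)\mapsto\Psi_w(y)$ is a bijection onto $NY$ and an immersion along the leaves. Transversally, $D\Psi_w$ induces the inclusion $\mathfrak l/\iota(V)\to\mathfrak g/\mathfrak n$ followed by the adjoint action of an element of $N$. This map is injective.
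\end{proof}

\section{Avoidance of singular sets}\label{sec:av}

The orbits of $T$ are not polynomial curves in the linearizing space of \cite{DM}. We show that an error of size $\sqrt t$ is nevertheless harmless for invariant measures, at every renormalization scale.

Fix a class $\fc$ with $l=\dim E<n$. Let $E_*$ and $F_*$ be spanned by the first $l$ and the last $n-l$ basis vectors. Each $W\in\cP_\fc$ with $F\cap E_*=0$ is uniquely of the form
\[
W=\begin{pmatrix}I&\xi\\0&I\end{pmatrix}\begin{pmatrix}I&0\\ \eta&I\end{pmatrix}W_0,
\]
where $W_0$ has splitting $E_*\oplus F_*$. Let $\xi_i$ be the rows of $\xi$ and $\eta_i$ the columns of $\eta$. Let $\zeta$ denote $W_0$ together with the $\xi_i,\eta_i$ for $i\geq3$. In this chart, $W$ is tangent exactly when $\xi_2=\eta_1=0$. Every tangent group lies in such a chart after a permutation of $\varepsilon_3,\ldots,\varepsilon_n$, and the argument below is the same in each of them.

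The group $\GL(E_*)$ fixes $W_0$. Hence $\phi_p$ acts by
\[
\xi_1\mapsto\xi_1+\sum_{j=2}^lp_{j-1}\xi_j+(p_l,\ldots,p_{n-1}),\qquad \eta_j\mapsto\eta_j-p_{j-1}\eta_1\quad(2\leq j\leq l),
\]
and fixes the other coordinates. For $W\in\cW_\fc(x)$, put $W(t)=\phi_{\tau(x,te_1)}W\in\cW_\fc(T_tx)$. If $\zeta$ and $\xi_2$ are bounded, then \eqref{eq:tau} gives
\begin{equation}\label{eq:move}
\xi_1(t)=\xi_1+t\xi_2+O(|t|^{1/2}),\qquad \eta_2(t)=\eta_2-(t+O(|t|^{1/2}))\eta_1,
\end{equation}
and $\eta_j(t)=\eta_j+O(|t|^{1/2}|\eta_1|)$ for $j\geq3$.

Conjugation by $\diag(\theta_1,\theta_2,1,\ldots,1)$ multiplies $\xi_i$ by $\theta_i$ and $\eta_i$ by $\theta_i^{-1}$, for $i=1,2$, and fixes $\zeta$. By separation, for fixed $K'$ and compact $\cC'$, the box
\begin{equation}\label{eq:box}
\zeta\in\cC',\qquad |\xi_i|\leq K'\theta_i,\qquad |\eta_i|\leq K'/\theta_i\qquad(i=1,2)
\end{equation}
contains a bounded number of points of $\cW_\fc(x)$, uniformly in $x$ and $\theta_1,\theta_2>0$.

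\begin{Proposition}\label{prop:avoid}
Fix $K\geq1$ and a compact set $\cC$. For $s\geq0$ and $0<\epsilon\leq1$, let $\mathcal E(s,\epsilon)$ be the set of $x$ for which some nontangent $W\in\cW_\fc(x)$ satisfies
\[
\zeta\in\cC,\qquad |\xi_1|\leq Ke^s,\qquad|\eta_2|\leq K,\qquad|\xi_2|\leq\epsilon,\qquad|\eta_1|\leq\epsilon e^{-s}.
\]
Then $\nu(\mathcal E(s,\epsilon))\leq C\epsilon^{2/3}$ for every $T$-invariant probability $\nu$, with $C$ independent of $s$, $\epsilon$ and $\nu$.
\end{Proposition}
\begin{proof}
Let $\mathcal D$ be a subset of the region in the statement. Suppose that each trajectory $W(t)$ spends time at most $t_0$ in $\mathcal D$. Suppose also that a trajectory which meets $\mathcal D$ during $[0,t_1]$ starts in a given box \eqref{eq:box}. Then an orbit segment of length $t_1$ spends time $O(t_0)$ at points $x$ for which $\cW_\fc(x)$ meets $\mathcal D$. By invariance, the set of these points has measure $O(t_0/t_1)$.

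Consider first $\eta_1\neq0$. Let $\lambda$ be the least power of $2$ with $|\eta_1|\leq\lambda$, and $\kappa$ the least power of $2$ with $\max(\lambda,|\xi_2|)\leq\kappa$. Both are constant along trajectories, and $\kappa,e^s\lambda<2\epsilon$. Let $\mathcal D$ be the part of the region with given $(\kappa,\lambda)$, and take $t_1=(\kappa\lambda)^{-1}$. Since $t_1^{1/2}\leq\lambda^{-1}$, the motion \eqref{eq:move} for $|t|\leq t_1$ keeps $\mathcal D$ inside a box with $\theta_1=\lambda^{-1}$, $\theta_2=\kappa$, and fixed $K'$ and $\cC'$.

The constraint on $\eta_2$ gives $t_0=O(\lambda^{-1})$. If $\kappa>\lambda$, then $|\xi_2|>\kappa/2$, and the constraint on $\xi_1$ also gives $t_0=O(e^s\kappa^{-1}+\kappa^{-2})$. In either case the measure in question is at most a constant times
\[
\min\big(\kappa,\ e^s\lambda+\lambda/\kappa\big)\leq(\kappa e^s\lambda)^{1/2}+(\kappa\lambda)^{1/3}=O\big((\kappa\,e^s\lambda)^{1/3}\big).
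\]
The sum over dyadic $\kappa$ and $\lambda$ is $O(\epsilon^{2/3})$.

If $\eta_1=0$, restrict $|\xi_2|>0$ to a dyadic interval. Then $t_0$ is finite, while $t_1$ may be arbitrarily large, using $\theta_1=t_1$ and $\theta_2=1$. This part contributes measure zero.
\end{proof}

Let $O_\epsilon$ be the open set of $x$ for which some $W\in\cW_\fc(x)$ has $\zeta$ in the interior of $\cC$, $|\xi_1|,|\eta_2|<K$, and $|\xi_2|,|\eta_1|<\epsilon$. As $K$, $\cC$ and the chart vary, countably many of the sets $\bigcap_\epsilon O_\epsilon$ cover $\cS_\fc$. Also $a_sO_\epsilon\subset\mathcal E(s,\epsilon)\cup\cS_\fc$. Consequently:
\begin{equation}\label{eq:avoid}
\parbox{.85\linewidth}{if $\nu$ is $T$-invariant and $\nu(\cS_\fc)=0$, then every weak limit of averages of the measures $(a_{-s})_*\nu$, $s\geq0$, gives zero mass to $\cS_\fc$.}
\end{equation}

\begin{Proposition}\label{prop:hull}
Let $\nu$ be invariant and ergodic for $(\alpha_w)_{w\in S}$, where $S$ is a subspace containing $e_1$. Let $\fc$ be a class with $\nu(\cS_\fc)>0$ and $\dim L$ minimal.
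\begin{enumerate}
\item There is an aligned orbit $Y$ of class $\fc$ with $\nu(NY)=1$, and $S\subset V$.
\item Let $\Omega_k$ be Borel sets with $\limsup_K\frac1K\sum_{k\leq K}\nu(\Omega_k)>0$. Along a subsequence, there are $x_k\in\Omega_k$ such that
\[
a_{-k}x_k\to z,\qquad R_k[c]\to[c_*],\qquad (Lz,[c_*])\in\cK_Y,
\]
and $\{u_jz:j\in\N\}$ is dense in $Lz$.
\end{enumerate}
\end{Proposition}
\begin{proof}
(i) Fix a compact set of aligned groups in $\cP_\fc$. Consider the aligned orbits $Y$ of class $\fc$, with group in this set, such that $x\in NY$. They give distinct elements $\phi_pW$ of $\cW_\fc(x)$, which $a_{-s}$ moves into a fixed compact set for large $s$. So there are finitely many of them. This finite set is an $N$-invariant Borel function of $x$, hence constant almost everywhere. It is nonempty if the compact set is large enough.

We have $r(\alpha_wx)-r(x)=\tau(x,w)+V$. By \eqref{eq:tau} and Poincar\'e recurrence, $S\subset V$.

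(ii) We may assume that the $\Omega_k$ lie in one compact subset of $NY$. Let $\bar\nu$ be a limit of $\frac1K\sum_{k\leq K}(a_{-k})_*\nu$ along a sequence realizing the upper limit. It is $a_1$-invariant and supported on $\widehat Y$. It is $u_t$-invariant because
\[
a_{-k}T_{e^kt}x=\phi_{e^{-k}\tau(x,e^kte_1)}a_{-k}x
\]
and $e^{-k}\tau(x,e^kte_1)\to te_1$ uniformly. By Lemma~\ref{lem:al}(iii), $L_zz$ is aligned for $\bar\nu$-almost every $z$, and $L_z\subset L$. Minimality and \eqref{eq:avoid} force $L_z=L$ almost everywhere. Hence almost every $z$ has a dense forward $u_1$-orbit in $Lz$.

By the Portmanteau theorem, the closed sets $\overline{\bigcup_{k\geq j}a_{-k}\Omega_k}$ have $\bar\nu$-measure bounded below. Their intersection therefore contains such a point $z$. Pass to a further subsequence along which $(a_{-k}Y,R_k[c])$ converges.
\end{proof}

\section{Transverse drift and measure classification}\label{sec:drift}

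Let $\nu$ and $S$ be as in Theorem~\ref{thm:main}, and let $Y$ be given by Proposition~\ref{prop:hull}. The theorem will follow from the next statement.

\begin{Proposition}\label{prop:key}
We have $\beta(Y\times V)\subset S$.
\end{Proposition}

We use repeatedly the following consequence of minimality. A closed condition on pairs in $\cK_Y$ which is preserved by the flow holds for one pair only if it holds for all.

\subsection{Reduction to the aligned orbit}

\begin{Lemma}\label{lem:tight}
We have $\beta(Y\times V)\subset V$.
\end{Lemma}
\begin{proof}
By \eqref{eq:tau} and Proposition~\ref{prop:beta}(iv),
\[
\tau(x,te_1)=te_1-\beta(x,te_1)+O(1+|t|^{1/4}).
\]
Modulo $V$, the left side is $r(T_tx)-r(x)$, and $r\circ T_t$ has the same distribution as $r$. By \eqref{eq:self}, for each $j\in\N$, the functions $\beta_{R_kc}(a_{-k}x,je_1)$ tend to zero modulo $V$ in $\nu$-measure. Choose sets $\Omega_k$, with $\nu(\Omega_k)\to1$, on which this convergence is uniform for each $j$.

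Proposition~\ref{prop:hull}(ii) gives $z$ and $c_*$ with $\beta_{c_*}(u_jz,e_1)\in V$ for all $j\in\N$. By density and Lemma~\ref{lem:al}(ii), $\beta_{c_*}(Lz\times V)\subset V$. By \eqref{eq:self}, this closed condition is preserved by the flow on $\cK_Y$.
\end{proof}

Apply Lemma~\ref{lem:str} with $V$ in place of $S$. By ergodicity, $\nu$ is carried by a single $\Psi_w(Y)$. For the remainder of the proof of Proposition~\ref{prop:key}, we pull $\nu$ back to $Y$ and write $\rho,\tau,\alpha,T$ for the objects associated with $\rho_Y$. On $Y\times V$ we still have
\begin{equation}\label{eq:rhoY}
\rho(y,p)=p+\beta(y,p)-\delta B(y,p),
\end{equation}
after projecting $B$ to $V$. Proposition~\ref{prop:hull}(ii) remains valid, because $\Psi_w$ moves points a bounded distance along leaves.

A bar will denote reduction modulo $S$. Assume, for a contradiction, that $\bar\beta\neq0$ on $Y\times V$. Then $S\neq V$, so $\dim E\geq3$. Define closed subgroups $J\subset Q\subset H\cap L$ by
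\[
Q=\{h:\Phi_hS=S\},\qquad J=\{h\in Q:\bar\beta(hy,\Phi_hp)=\Phi_h\bar\beta(y,p)\text{ on }Y\times V\}.
\]
Every pair in $\cK_Y$ defines the same group $J$. Its Lie algebra is
\begin{equation}\label{eq:j}
\mathfrak j=\{Z\in\mathfrak q:\kappa^Z=0\text{ on }Y\times V\},\qquad \kappa^Z:=\bar\beta^Z-\Lambda_Z\bar\beta.
\end{equation}
Fix a linear complement $\mathfrak j'$ of $\mathfrak j$ in $\mathfrak h\cap\mathfrak l$, and set $\epsilon_k=e^{-k/2}$.

\subsection{Choice of pairs}
Call a sequence $x_k\in Y$, possibly indexed by a subsequence, \emph{generic} for a measure $\nu'$ if the following holds. For every box $\mathcal B\subset S$ with rational vertices, the average of the point masses at $\alpha_wx_k$, $w\in e^k\mathcal B$, converges to $\nu'$.

\begin{Lemma}\label{lem:pairs}
Along a subsequence there are points $x_k,y_k\in Y$ with these properties.
\begin{enumerate}
\item They are generic for translates $\nu_1,\nu_2$ of $\nu$ by elements of $\alpha$.
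\item The points $x_k$ satisfy the conclusion of Proposition~\ref{prop:hull}(ii).
\item We have $y_k=h_kg_kx_k$, where $h_k\in J$, $h_k\to e$, and $g_k=\exp(Z_{0,k})\exp(Z_{-,k})$ with $Z_{0,k}\in\mathfrak j'$ and $Z_{-,k}\in\bar{\mathfrak n}\cap\mathfrak l$.
\item If $\lambda_k:S\to V/S$ is induced by $\Phi_{\exp Z_{0,k}}$, then
\[
\big(\epsilon_k^{-1}Z_{0,k},\ \epsilon_k^{-2}\lambda_k,\ \epsilon_k^{-3}Z_{-,k}\big)\longrightarrow(Z_0,\lambda,Z_-)\neq0,\qquad Z_0\in\mathfrak j'\cap\mathfrak q.
\]
\end{enumerate}
\end{Lemma}
\begin{proof}
Use a small chart $\phi_pgy_0$ on $Y$, centered at a point $y_0$ in the support of $\nu$. Here $p\in V$ and $g=h\exp Z_-\in P\cap L$. By the ergodic theorem and Egorov's theorem, the chart contains a compact set $\Omega$ of positive measure on which the averages over each $e^k\mathcal B$ converge uniformly to $\nu$. Let $\sigma$ be the normalized image of $\nu|_\Omega$ in the coordinate $g$. Put
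\[
\varrho(g,g')=\max\big\{\dist(Qh,Qh')^{1/2},\ \dist(Jh,Jh'),\ |Z_--Z_-'|^{1/3}\big\},
\]
using Riemannian distances on the two quotients of $H\cap L$. This is a doubling pseudometric, and we may assume that its diameter is at most $\epsilon_1$. Denote its closed balls by $\mathsf B(g,\epsilon)$.

\medskip\noindent\emph{Positive dimension.} We claim that
\begin{equation}\label{eq:dim}
\sigma(\mathsf B(g,\epsilon))\leq C\epsilon^3.
\end{equation}
Suppose that $x=\phi_pgy_0$ and $T_tx=\phi_{p'}g'y_0$ lie in the chart, with $|Z_--Z_-'|\leq2\epsilon^3$. Then $gg'^{-1}\phi_{p''}$ fixes $gy_0$, where $p''=\tau(x,te_1)+p-p'$. Fix a small $r_0>0$ and conjugate by $a_{-s}$, where $e^s=r_0\epsilon^{-3}$. If $\epsilon$ is small and $|t|\leq r_0^2\epsilon^{-3}$, the result lies within the injectivity radius of $X$, so it is trivial. Hence $p''=0$ and $t=O(1)$. An orbit segment of length $r_0^2\epsilon^{-3}$ thus spends bounded time over the ball, which proves \eqref{eq:dim}.

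\medskip\noindent\emph{Many scales.} Let $\varphi_k(g)=\sigma(\mathsf B(g,\epsilon_k))/\sigma(\mathsf B(g,\epsilon_{k+1}))$ and $\mathcal A_k=\{\varphi_k>1\}$. Partition the chart into cells of $\varrho$-diameter at most $\epsilon_{k+1}$, each within distance $\epsilon_k$ of boundedly many others. Summing over cells gives $\int\varphi_k\,d\sigma\leq C_0$, where $C_0$ depends only on the doubling constant. By \eqref{eq:dim}, the inequality $\log\varphi\leq2\varphi^{1/2}$, and Cauchy--Schwarz,
\[
\tfrac32K-C\leq\sum_{k\leq K}\int\log\varphi_k\,d\sigma\leq2\sum_{k\leq K}\big(C_0\,\sigma(\mathcal A_k)\big)^{1/2}.
\]
Hence $\liminf_K\frac1K\sum_{k\leq K}\sigma(\mathcal A_k)\geq9/(16C_0)$.

The same lower bound holds for the normalized restriction of $\sigma$ to each cell of any finite partition. Take partitions whose Riemannian diameters tend to zero, and diagonalize. We obtain $\delta_k\to0$ and sets $\mathcal A_k'$, with $\limsup_K\frac1K\sum_{k\leq K}\sigma(\mathcal A_k')>0$, such that each $g\in\mathcal A_k'$ has a partner $g'$ in the projection of $\Omega$ satisfying
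\[
\epsilon_{k+1}<\varrho(g,g')\leq\epsilon_k,\qquad\dist(g,g')\leq\delta_k.
\]

\medskip\noindent\emph{The pairs.} Apply Proposition~\ref{prop:hull}(ii) to the part of $\Omega$ lying over $\mathcal A_k'$. Let $g$ be the coordinate of the resulting point and $g'$ a partner, and set $x_k=gy_0$, $y_k=g'y_0$. Both are bounded $\alpha$-translates of points of $\Omega$. This gives (i) along a subsequence, and (ii) is unaffected. Write $h'h^{-1}=h_k\exp Z_{0,k}$ and $Z_{-,k}=\Ad_h(Z_-'-Z_-)$, which gives (iii). Right translation by $h$ is uniformly bi-Lipschitz, so
\[
\max\{|\lambda_k|^{1/2},|Z_{0,k}|,|Z_{-,k}|^{1/3}\}\asymp\varrho(g,g')\asymp\epsilon_k.
\]
A further subsequence gives (iv). The limit $Z_0$ lies in $\mathfrak q$ because $\lambda_k=O(\epsilon_k^2)$.
\end{proof}

\subsection{The limiting displacement}
Write $\beta_*=\beta_{c_*}$ and $Z=Z_0+Z_-$. If $Z_-$ has column $q$, then
\begin{equation}\label{eq:Lambda}
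\Lambda_{[\iota(v),Z_-]}p=(v\cdot q)\,p+(p\cdot q)\,v.
\end{equation}
In particular $[\iota(v),Z_-]\in\mathfrak q$ for $v\in S$. Define the continuous function $\Delta:S\to V/S$ by
\begin{equation}\label{eq:Delta}
\Delta(v)=\bar\beta_*^Z(z,v)-\Lambda_{Z_0+[\iota(v),Z_-]}\,\bar\beta_*(z,v)+\lambda(v).
\end{equation}

\begin{Lemma}\label{lem:limit}
For $w\in S$, put $w_k'(w)=\rho\big(y_k,\Phi_{h_kg_k}\tau(x_k,w)\big)$. Uniformly for $e^{-k}w$ in bounded sets,
\[
\dist(\alpha_{w_k'(w)}y_k,\alpha_wx_k)\to0,\qquad Dw_k'(w)\to I|_S,\qquad \overline{w_k'(w)}-\Delta(e^{-k}w)\to0.
\]
\end{Lemma}
\begin{proof}
We omit most indices. Put $v=e^{-k}w$, $p=\tau(x,w)$, $\hat p=e^{-k}p$, $z_k=a_{-k}x$ and $\beta_k=\beta_{R_kc}$. Then
\[
\hat g:=a_{-k}ga_k=I+\epsilon Z+o(\epsilon),\qquad\Phi_g(p)=\epsilon^{-2}\Phi_{\hat g}(\hat p),\qquad g[p]=a_k\hat g[\hat p]a_{-k}\to e.
\]
By \eqref{eq:hol}, $\alpha_{w'}y=h\,g[p]\,\alpha_wx$. This proves the first limit. The second follows from
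\[
Dw'=M(\alpha_{w'}y)\,D\Phi_{hg}(p)\,M(\alpha_wx)^{-1}|_S,
\]
where $M$ now refers to $\rho_Y$.

For the third, put $\Pi(x,p)=\bar p+\bar\beta(x,p)$. From \eqref{eq:rhoY}, \eqref{eq:self} and $\rho(x,p)=w$ we get
\begin{equation}\label{eq:phat}
\hat p=v-\epsilon\beta_*(z,v)+o(\epsilon).
\end{equation}
By \eqref{eq:self} and Proposition~\ref{prop:beta}(iii),
\[
\bar\beta(gx,\Phi_gp)-\bar\beta(x,p)=\epsilon^{-1}\big(\bar\beta_k(\hat gz_k,\Phi_{\hat g}\hat p)-\bar\beta_k(z_k,\hat p)\big)\longrightarrow\bar\beta_*^Z(z,v).
\]
Next, modulo $S$,
\[
\Phi_gp-p\equiv\epsilon^{-2}\Phi_{\hat g}(v)+\epsilon^{-2}\big((\Phi_{\hat g}-I)(\hat p)-(\Phi_{\hat g}-I)(v)\big).
\]
The $\bar N$-factor of $\hat g$ multiplies $v$ by a scalar tending to one, so the first term tends to $\lambda(v)$. By \eqref{eq:dhol} and \eqref{eq:phat}, the second tends to the middle term of \eqref{eq:Delta}. Hence
\[
\Pi(gx,\Phi_gp)=\Pi(x,p)+\Delta(v)+o(1).
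\]
Here $\Pi(x,p)=\delta\bar B(x,p)$ is bounded, since $\bar\rho(x,p)=0$. The definition of $J$ gives $\Pi(y,\Phi_{hg}p)=\Phi_h\Pi(gx,\Phi_gp)$, and $\Phi_h\to I$. Finally, uniform continuity of $B$ and the first limit give $\delta\bar B(y,\Phi_{hg}p)=\delta\bar B(x,p)+o(1)$. Substitution in \eqref{eq:rhoY} yields $\overline{w'}=\Delta(v)+o(1)$.
\end{proof}

\begin{Lemma}\label{lem:nonzero}
The function $\Delta$ is not identically zero.
\end{Lemma}
\begin{proof}
Suppose that it is. Let $\kappa_*$ be defined from $\beta_*$ as in \eqref{eq:j}.

If $Z_-=0$, then $\Delta(v)=\kappa_*^{Z_0}(z,v)+\lambda(v)$. The first term is $O(|v|^{1/2})$, so $\lambda=0$. Then $\kappa_*^{Z_0}(u_jz,e_1)=0$ for all $j$. By density and Lemma~\ref{lem:al}(ii), $Z_0\in\mathfrak j$. Thus $Z_0=0$, contrary to Lemma~\ref{lem:pairs}(iv).

Now let $Z_-\neq0$, and put $Z'=[U,Z_-]$. By \eqref{eq:dcoc} and Proposition~\ref{prop:beta}(iv),
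\[
0=\Delta((j+1)e_1)-\Delta(je_1)=j\,\kappa_*^{Z'}(u_jz,e_1)+O(j^{1/2}).
\]
Every tail of the orbit $(u_jz)$ is dense in $Lz$, so $Z'\in\mathfrak j$ as before. By \eqref{eq:Lambda}, $\Lambda_{Z'}$ multiplies $e_1$ by $2q_1$ and acts on $V/S$ as $q_1$. With $s=2q_1t$, it follows that
\[
\bar\beta(\exp(tZ')y,e^se_1)=e^{s/2}\bar\beta(y,e_1),\qquad y\in Y.
\]
Let $b_t=a^L_{-s}\exp(tZ')$. This is a one-parameter subgroup of $L_1$ whose generator has real eigenvalues. The generator is nonzero, because $Z'$ is nonzero of rank at most two, whereas the generator of $a^L_s$ has rank $\dim E\geq3$. So $b_t\to\infty$. For $f=\bar\beta(\cdot,e_1)|_Y$, the last identity and \eqref{eq:self} give
\[
f(b_{-t}y)=\bar\beta_{R_sc}(\omega_{-s}y,e_1).
\]
These functions form a precompact subset of $C(Y)$, since $\cK$ is compact and $\omega_s$ acts isometrically. By the Howe--Moore theorem they converge weakly to the mean of $f$, and hence strongly. Thus $f$ is constant. Lemma~\ref{lem:al}(ii) gives $\bar\beta=0$, a contradiction.
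\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Identify $V/S$ with the orthogonal complement of $S$ in $V$, and let $w_k''(w)$ be the $S$-component of $w_k'(w)$. For $f\in C(Y)$, Lemma~\ref{lem:limit} gives
\[
f(\alpha_wx_k)=f\big(\alpha_{\Delta(e^{-k}w)}\alpha_{w_k''(w)}y_k\big)+o(1).
\]
The map $w_k''$ fixes $0$, and its derivative tends uniformly to the identity. Average over $w\in e^k\mathcal B$, let $k\to\infty$, and then shrink $\mathcal B$ to a point $v$. Genericity gives $\nu_1=(\alpha_{\Delta(v)})_*\nu_2$ for every $v\in S$. Since $\Delta(0)=0$ and $\alpha$ is abelian, every $\alpha_{\Delta(v)}$ preserves $\nu$. The set $\Delta(S)$ is connected, contains $0$, and is not contained in $S$ by Lemma~\ref{lem:nonzero}. This contradicts the definition of $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Return to $X$. By Proposition~\ref{prop:key}, Lemma~\ref{lem:str} applies to $Y$ and $S$. The measure $\nu$ is carried by one manifold $\Psi_w(Y)$. Its pullback is invariant and ergodic for a smooth time change of the unipotent group $\{\phi_p:p\in S\}$ on $Y$. Dividing by the Jacobian of this time change gives an ergodic invariant measure for the group itself. By Ratner's theorem \cite{RaM}, that measure is proportional to the Haar measure of a compact homogeneous orbit in $Y$. Restrict $\Psi_w$ to this orbit.
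\end{proof}

\section{Generic unique ergodicity}\label{sec:ue}

By Hadamard's global inverse function theorem, time changes with $A=I$ form the open subset $\{\det M\neq0\}$ of $\cZ^{n-1}$. Let $\psi$ range over the unit linear forms on $\R^{n-1}$ with $\psi(e_1)=0$, and consider the condition
\begin{equation}\label{eq:G}
\text{for every $\psi$ and $x$, the function $t\mapsto\psi\beta_c(x,te_1)$ is not identically zero.}
\end{equation}
It is open in $c$, by compactness and Proposition~\ref{prop:beta}(iii). It depends only on $[c]$, so it is unaffected by Lemma~\ref{lem:norm}.

\begin{Lemma}\label{lem:rank}
If $X$ is flexible and $Y$ is aligned, the map $\cZ\to C(Y)$, $c\mapsto\beta_c(\cdot,e_1)|_Y$, has infinite rank.
\end{Lemma}
\begin{proof}
Let $N'\subset H$ be generated by the $\exp(tE_{j2})$, $j\geq3$. It commutes with $u_t$, so $\beta_{h^*c}(x,e_1)=\beta_c(hx,e_1)$ for $h\in N'$. If $[c]\neq0$, these functions span an infinite dimensional subspace of $C(X)$, by mixing.

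The group $N'u_\R$ is horospherical, so $N'Y$ is dense. Choose $h_j\in N'$ such that $h_jY$ approaches a point with dense $u_t$-orbit. The sets $h_jY$ are $u_t$-invariant, so they become dense. Any finite linearly independent family $\beta_{c_i}(\cdot,e_1)$ therefore remains independent on $h_jY$ for large $j$. Then the $\beta_{h_j^*c_i}(\cdot,e_1)$ are independent on $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ue}]
Under \eqref{eq:G}, Proposition~\ref{prop:key} gives $S=\R^{n-1}$ for every $T$-ergodic measure. So $\mu$ is the only one. It has full support, so $T$ is minimal. It remains to prove that \eqref{eq:G} is dense.

If \eqref{eq:G} fails for $\psi$, then $\psi\beta_c$ vanishes on $Y\times\R e_1$ for some aligned $Y$. Indeed, the set of $(x,[c'])\in X\times\cK$ with $\psi\beta_{c'}(x,\R e_1)=0$ is compact and nonempty. It is invariant under the solvable group generated by $(u_t,I)$ and $(a_{-s},R_s)$, so it carries an invariant probability. Lemma~\ref{lem:al}(iii) gives an aligned orbit $Y'$ on which some $\psi\beta_{c'}$ vanishes in this sense. Choose $s_j$ with $R_{s_j}[c']\to[c]$, and let $Y$ be a limit of $a_{-s_j}Y'$.

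Let $H_1$ be the normalizer of $u_\R$ in $H$. Two aligned orbits of the same class differ by an element $g\in G$. Multiplying $g$ by an element of the block, we may arrange that it preserves $\R\varepsilon_1$, $\{x_1=0\}$ and $\{x_2=0\}$, so that $g\in H_1$. It therefore suffices to fix $Y$ and to show that, for residual $c$, the function
\[
\mathcal R_{h,\psi}(c)=\psi\beta_{h^*c}(\cdot,e_1)|_Y
\]
is nonzero for all $(h,\psi)$ with $h\in H_1$.

Let $d$ be the dimension of the manifold of pairs $(h,\psi)$, and fix one pair. By Lemma~\ref{lem:rank}, there are a subspace $\cZ_0\subset\cZ^{n-1}$ of dimension $d+1$ and $d+1$ points of $Y$ such that evaluation of $\mathcal R_{h,\psi}$ at these points is invertible on $\cZ_0$. This remains true on a compact neighborhood of the pair. For any $c$, consider those $c'\in\cZ_0$ for which $\mathcal R_{h,\psi}(c+c')=0$ somewhere in the neighborhood. They lie in the image of a smooth map of $d$ variables, a null set. The corresponding closed set of cocycles is thus nowhere dense. Baire's theorem completes the proof.
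\end{proof}

\section{Orbit closures in dimension three}\label{sec:orb}

Let $n=3$. Every marked group other than $G$ is a block with $\dim E=2$. Let $\cS$ be the union of the corresponding singular sets. All these classes share one space $\cP_\fc$, and the chart of Section~\ref{sec:av} has four real coordinates and contains every tangent group. Put $|W|=\max(|\xi_1|,|\eta_2|)$. Each $x\in\cS$ has exactly one tangent block $W(x)\in\cW(x)$. Indeed, a diagonal element would bring two of them arbitrarily close to $W_0$, contradicting separation for the union of their classes.

Call an aligned orbit $Y\neq X$ \emph{persistent} if $\beta(Y\times\R e_1)\subset\R e_1$. By Lemma~\ref{lem:str}, $NY$ is then partitioned into the invariant manifolds $\Psi_w(Y)$, $w\in\R e_2$. On each of them $T$ is conjugate to a time change of a horocycle flow, so it is minimal and uniquely ergodic \cite{Fu}. On $\Psi_w(Y)$, the coordinate $\eta_2$ is constant, and \eqref{eq:tau} gives
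\begin{equation}\label{eq:xi}
|\xi_1|=|w|+O(1+|w|^{1/2}),
\end{equation}
uniformly in $Y$.

If an ergodic measure charges $\cS$, then by Lemma~\ref{lem:tight} it is carried by one of these manifolds. In particular, $NY$ carries an invariant probability only if $Y$ is persistent.

If an ergodic measure does not charge $\cS$, it is $\mu$. This is clear when $S=\R^2$. When $S=\R e_1$, the homogeneous orbit in Theorem~\ref{thm:main} is a closure $L_xx$. A proper connected semisimple subgroup of $\SL_3(\R)$ containing $u_t$ is a block, so this orbit must be $X$. The measure is then ergodic and equivalent to $\mu$, hence equal to it. Since $\mu(\cS)=0$, it also follows that $\mu$ is ergodic.

\begin{Lemma}\label{lem:escape}
Let $\Omega\subset X$ be closed and let $\fc$ be a class of blocks with $\dim E=2$. Suppose that for arbitrarily large $K$ there is $y\in\cS_\fc$ with $|W(y)|=K$, one of whose half-orbits lies in $\Omega$ and satisfies $|W|\leq K$. Then $\Omega=X$.
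\end{Lemma}
\begin{proof}
The half-orbit lies in a compact subset of some $NY$, which therefore carries an invariant probability. So $Y$ is persistent, and $y$ belongs to a minimal set $\Psi_w(Y)\subset\Omega$. Let $\nu_K$ be its invariant probability. By \eqref{eq:xi}, the minimum of $|W|$ on its support tends to infinity with $K$.

For any class and any of the open sets $O_\epsilon$ of Section~\ref{sec:av}, uniqueness of $W(x)$ and Proposition~\ref{prop:avoid} with $s=0$ now give $\nu_K(O_\epsilon)\leq C\epsilon^{2/3}$ for large $K$. Every limit of $\nu_K$ thus gives zero mass to $\cS$, and so equals $\mu$. Hence $\Omega$ contains the support of $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orbit}]
The measures were classified above. Suppose that the $\omega$-limit set $\Omega$ of $x$ is not $X$. It supports an ergodic measure, so it contains a manifold $\Psi_w(Y)$, say of class $\fc$. Choose $t_k\to\infty$ with $T_{t_k}x\to x_\infty\in\Psi_w(Y)$, and $W_k\in\cW_\fc(T_{t_k}x)$ with $W_k\to W(x_\infty)$. The coordinates $\xi_2$ and $\eta_1$ of $W_k(t)$ are independent of $t$ and tend to zero with $k$.

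Suppose that every $|W_k(t)|$ is unbounded for $t\geq0$. Fix $K$ larger than the maximum of $|W|$ on $\Psi_w(Y)$, and let $t_k'$ be the first time at which $|W_k(t)|=K$. By continuity, $t_k'\to\infty$. Any limit point $y$ of $T_{t_k+t_k'}x$ lies in $\cS_\fc$ and has $|W(y)|=K$. Its backward orbit lies in $\Omega$ and satisfies $|W|\leq K$. Lemma~\ref{lem:escape} gives $\Omega=X$, a contradiction.

So some $|W_k(t)|$ is bounded for $t\geq0$. By \eqref{eq:move}, $W_k$ is tangent. The forward orbit of $x$ thus stays in a compact subset of some $NY'$. Then $Y'$ is persistent, and $x$ lies in one of the minimal sets $\Psi_{w'}(Y')$.
\end{proof}

\section{Failure of equidistribution}\label{sec:fail}

We construct a nontrivial cocycle whose first generator vanishes to infinite order along a compact orbit. Trajectories can then arrive at that orbit from far along its singular set, and remain near it much longer than they took to arrive.

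Let $n=3$, and let $Y$ be a compact orbit of the upper left block $L$. The stabilizer of $y\in Y$ in $N_G(L)^0=L\times\omega_\R$ is a lattice. Its projection to $L$ normalizes a lattice of $L$, and so is a finite extension of it. Hence the stabilizer contains some $h_0=\omega_s$ with $s>0$. This element fixes $\widehat Y$ pointwise and commutes with $u_t$. The eigenvalues of $\Ad_{h_0}$ are $1$ and $q^{\pm1}$, for some $0<q<1$.

\begin{Lemma}\label{lem:flat}
If $X$ is flexible, there are $c\in\cZ$, $s_0>0$ and $y\in Y$ with $R_{s_0}[c]=[c]$ and the following property. For $z=\exp(E_{31})y$, the function $\psi(t)=\beta_c(z,te_1)$ is $O(|t|^i)$ at $0$ for every $i$, but does not vanish identically on $(-\infty,0]$.
\end{Lemma}
\begin{proof}
By Lemma~\ref{lem:smooth}, each orbit of $R_s$ in $\cH$ is almost periodic. A nonzero orbit has a nonzero Fourier coefficient, whose real or imaginary part is a periodic class $[c_0]\neq0$. Put
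\[
\vartheta(\zeta)=\sum_{j\in\Z}(-1)^jq^{j(j-1)/2}\zeta^j,\qquad c=\vartheta(h_0^*)c_0.
\]
The series converges in $\cZ$, because each norm of $(h_0^*)^jc_0$ grows at most exponentially in $|j|$. The class $[c]$ is periodic. It is nonzero: $h_0$ is mixing, so the spectral measure of $\beta_{c_0}(\cdot,e_1)$ has no atoms, while $\vartheta$ has finitely many zeros on the unit circle.

The substitution $j\mapsto1-2i-j$ shows that $\vartheta(q^i)=0$ for all $i\in\Z$. Let $f$ and $f_0$ be the first generators of $c$ and $c_0$. If $\mathcal D$ is a monomial in eigenvectors of $\Ad_{h_0}$, then $\mathcal Df=\vartheta(q^i)\mathcal Df_0=0$ on $\widehat Y$, for a suitable $i$. So $f$ vanishes to infinite order on $\widehat Y$. Now
\[
u_ra_sz=\exp\big(e^{-s}(E_{31}-rE_{32})\big)u_ra_sy.
\]
For $s\in s_0\N$ and $|t|\leq1$, self-similarity therefore gives
\[
|\psi(t)|\leq e^{-s/2}|c(a_sz,e^ste_1)|+Ce^{-s/2}\leq C_ie^{s/2}(e^{-s}+|t|)^i+Ce^{-s/2}.
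\]
Taking $e^s\asymp|t|^{-i}$ gives $\psi(t)=O(|t|^{i/2})$.

If $\psi$ vanished on $(-\infty,0]$ for every $y$, then $\beta_c(\cdot,e_1)$ would vanish on the sets $\exp(E_{31})\exp(-tE_{32})Y$ for $t\leq-1$. Their union is dense, by unique ergodicity of the horospherical group generated by $E_{12}$ and $E_{32}$. This contradicts $[c]\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fail}]
Multiply $c$ by a small nonzero constant, and use the time change $\rho(x,p)=(p_1,p_2+c(x,p))$. It satisfies \eqref{eq:norm}.

Let $\varphi(\sigma)=\max_{[-\sigma,0]}|\psi|$. There is a bounded sequence $\sigma_j>0$ with
\[
0<j\,\varphi(\sigma_j)\leq\varphi\big((1+\tfrac1j)\sigma_j\big).
\]
If $\varphi$ vanishes near $0$, take $\sigma_j$ just beyond its last zero. Otherwise, failure of this inequality for all $\sigma\leq1$ would give a polynomial lower bound for $\varphi$ at $0$. Note that $\varphi(\sigma_j)\to0$. Choose $s_j\in s_0\Z$ with $e^{s_j/2}\varphi(\sigma_j)\asymp1$, and set $\theta_j=\sigma_je^{s_j}$. Then $s_j\to\infty$, and $\theta_j\to\infty$ because $\varphi(\sigma)=O(\sigma)$.

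Let $x_j=a_{s_j}z$ and $W_j=\exp(e^{-s_j}E_{31})W_0\in\cW_\fc(x_j)$, where $\fc$ is the class of $Y$. Along its trajectory,
\[
\xi_2=0,\qquad\eta_1=e^{-s_j},\qquad\eta_2(t)=-te^{-s_j},\qquad\xi_1(t)=-c\big(x_j,(t,\xi_1(t))\big).
\]
By \eqref{eq:norm} and \eqref{eq:self},
\[
\big|\xi_1(t)+e^{s_j/2}\psi(e^{-s_j}t)\big|\leq C+\tfrac1{10}|\xi_1(t)|.
\]
So there is $K_0$ such that $|W_j(t)|\leq K_0$ on $[-\theta_j,0]$. On $[-(1+\frac1j)\theta_j,0]$, the coordinate $\eta_2$ stays bounded while $\max|\xi_1|\to\infty$.

Let $\Omega$ be the closed set of limit points of sequences $T_{t_j}x_j$ with
\[
-(1+\tfrac1j)\theta_j\leq t_j\leq-\tfrac12\theta_j.
\]
For $K>K_0$, stop the backward trajectory when $|W_j(t)|$ first equals $K$. A limit of the stopping points lies in $\cS_\fc$ and has $|W|=K$. Its forward orbit lies in $\Omega$ and satisfies $|W|\leq K$. Lemma~\ref{lem:escape} gives $\Omega=X$.

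Let $f$ be the distance to the compact null set $\{x\in\cS_\fc:|W(x)|\leq K_0\}$. Since $\eta_1\to0$, we have $f(T_tx_j)\to0$ uniformly for $t\in[-\theta_j,0]$. For $t_j$ as above, the average of $f$ over the segment from $T_{t_j}x_j$ to $x_j$ thus tends to zero. As $\Omega=X$, for every $i$ the open set
\[
\Big\{x:\ \frac1\theta\int_0^\theta f(T_tx)\,dt<\frac1i\ \text{ for some }\theta>i\Big\}
\]
is dense. Hence the lower limit of the averages is $0$ on a residual set. Their upper limit is at least $\int f\,d\mu>0$ on a residual set, because $\mu$ is ergodic and has full support.
\end{proof}

\appendix
\section{Flexible quotients}\label{sec:app}

Wang \cite{Wa} found nontrivial cocycles in the degenerate principal series. Following a remark of Howe, she pointed out that theta series realize these representations on suitable quotients. We include the argument in the cocompact form used above.

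\begin{Proposition}\label{prop:exist}
For every $n\geq3$ there is a compact flexible quotient of $\SL_n(\R)$ which contains a compact orbit of the upper left $\SL_2(\R)$.
\end{Proposition}
\begin{proof}
Let $\mathbf U$ be the unitary group of the form $\sum_{i=1}^nx_i\bar x_i$ for the extension $\Q(2^{1/4})$ of $k=\Q(\sqrt2)$. It is $\GL_n(\R)$ at one real place of $k$ and compact at the other. Congruence subgroups of $\mathbf{SU}(k)$ are therefore cocompact lattices in $G$, and the first two variables give a compact $\SL_2(\R)$-orbit.

We use the adelic Weil representation of $\mathbf U$ \cite[\S3]{GR}. At the split real place it is the unitarily normalized linear action on Schwartz functions on $\R^n$, up to a unitary character of the determinant. At the other real place it has a Gaussian eigenvector $\varphi_2$. The theta distribution $\theta$ is nonzero, and is invariant under $\mathbf U(k)$ and the rational Heisenberg group. The rational Heisenberg translates of $\varphi_2$ span a dense subspace at the second place. Hence, for some vector $\varphi_f$ at the finite places,
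\[
\Theta(\varphi)=\theta(\varphi\otimes\varphi_2\otimes\varphi_f)
\]
is a nonzero tempered distribution on $\R^n$. It is invariant under a congruence subgroup $\Gamma$.

By Dirichlet's theorem, there is a unit of relative norm one and infinite order which fixes $\varphi_f$ as a central element of $\mathbf U$. So $\Theta$ is an eigenvector, with eigenvalue of modulus one, of a nontrivial unitarily normalized dilation. Taking a Fourier coefficient under the dilation group, we may assume that $\Theta$ has fixed parity and is homogeneous of degree $-n/2+i\kappa$ with $\kappa$ real. In particular it is not supported at $0$.

Then $\Theta$ pairs with the space $I$ of smooth functions on $\R^n\setminus\{0\}$ of that parity and of degree $-n/2-i\kappa$. This is the space of smooth vectors of an irreducible unitary degenerate principal series. The map $\varphi\mapsto(g\Gamma\mapsto\Theta(\varphi\circ g))$ is nonzero, continuous and equivariant. By Schur's lemma, it identifies $I$ with the smooth vectors of a closed invariant subspace of $L^2_0(X)$.

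On $I$, the element $\iota(e_j)$ acts as $x_{j+1}\partial_{x_1}$. Choose a smooth $\varphi$ of degree $-n/2-1-i\kappa$ and opposite parity, such that $\int\varphi(x_1,x')\,dx_1\neq0$ for some $x'\neq0$. The functions $f_j=x_{j+1}\varphi\in I$ satisfy $\iota(e_i)f_j=\iota(e_j)f_i$, so they generate a smooth cocycle of zero mean on $X$. If it were a coboundary, orthogonal projection would give $b\in I$ with $\partial_{x_1}b=\varphi$. This contradicts the choice of $\varphi$. The real or the imaginary part of the cocycle shows that $X$ is flexible.
\end{proof}

\end{document}
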